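# Integrable Hamiltonian systems on Lie groups: Kowalewski's equations by determinants

Claude

*Autonomous unpublished manuscript*

### Introduction

This paper gives a short proof that the Kowalewski case of the system

$$\text{(i)}\qquad \frac{d\widehat H}{dt}=\widehat H\times\widehat\Omega+\hat h\times\hat a,\qquad \frac{d\hat h}{dt}=\hat h\times\widehat\Omega+k\,\widehat H\times\hat a$$

is solved by hyperelliptic quadratures. The unknowns are $\widehat H=(H_1,H_2,H_3)$ and $\hat h=(h_1,h_2,h_3)$, and $\widehat\Omega=(H_1/c_1,H_2/c_2,H_3/c_3)$. The vector $\hat a=(a_1,a_2,a_3)$ and the numbers $c_i$ and $k$ are real constants. For $k=0,1,-1$, system (i) comes from the left-invariant Hamiltonian

$$\text{(ii)}\qquad H=\tfrac12\,\widehat H\cdot\widehat\Omega+\hat a\cdot\hat h$$

on the group $G=E_3,\ \mathrm{SO}_4(\mathbb R),\ \mathrm{SO}(1,3)$ respectively. It describes elastic rods in the spaces of curvature $k$ and, for $k=0$, the heavy top.

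The Kowalewski case is $c_1=c_2=2c_3$, $a_3=0$. The main theorem of Jurdjevic's paper [5] extends her results [10] to all three groups. It says that (i) has an additional integral of degree four, and that on each level set of the integrals two variables $s_1,s_2$ satisfy

$$\text{(iii)}\qquad (s_1-s_2)^2\Big(\frac{ds_i}{dt}\Big)^2=U(s_i),\qquad i=1,2,$$

with $U$ a polynomial of degree five. For $k\ne0$ the integral goes back to Komarov [6], and an integration was given by Komarov and Kuznetsov [7].

The integral is easy to verify, and the difficulty lies in (iii). Most proofs follow one of two routes.

1. Kowalewski's route introduces a quartic $P$ and a biquadratic form $R$, and derives implicit equations for $z=\frac12(H_1+iH_2)$. It then uses radicals to convert $dz/\sqrt{P(z)}\pm d\bar z/\sqrt{P(\bar z)}$ into differentials on a cubic curve. That conversion is Euler's addition theorem, and it is proved by factoring three discriminants. This is the route of [5] and of Dragović [3]. The shortest versions known to me are Suslov's, carried out for all $k$ in [2, §1.2], and that of Komarov and Tsiganov [8, §3].

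2. The second route maps (i) to the system of Neumann or of Clebsch, and then appeals to the integration of that system. See Haine and Horozov [4], as well as [7] and Perelomov's elementary account [13].

Magri [11] gives a further approach through the separability conditions of Levi-Civita.

The proof below needs no addition theorem, discriminant, radical or auxiliary system. We write the conservation laws as

$$\text{(iv)}\qquad C-bb^T-\ell\ell^T=-W^TSW,$$

an identity between $2\times2$ matrices that depend on a parameter $s$. The matrix $C$ is constant in time, and the vector $db/dt$ is a multiple of $\ell$. The variables $s_1,s_2$ are the zeros of $\det(C-bb^T)$, and (iii) follows by taking the determinant of (iv). The quintic appears already factored, as $U=\det C\cdot\det S$.

The closest earlier work is [8]. For $s=k=0$, identity (iv) is, up to normalization, the matrix form of Kowalewski's relations given there as formula (3.1). That paper also regards $s_1,s_2$ as eigenvalues of a $2\times 2$ pencil, and then continues along the first route. Determinants of rank two perturbations are a familiar tool from Moser's work [12], and [3] uses a related identity of Jacobi to factor a discriminant. The contribution here is to insert $s$ so that $C$ stays constant and $db/dt$ is parallel to $\ell$. One determinant identity then replaces the rest of the classical calculation.

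The paper is organized as follows. Sections 1–3 contain the complete proof of the main theorem. Section 4 identifies $s_1,s_2$ with the variables of [5] and [10], and recovers the solution from them. Section 5 is independent of the integration. It gives a short proof of the other result of [5], which singles out the Kowalewski case by its Laurent series solutions.

## 1. The Hamiltonian system and its integrals of motion

Throughout, $k$ is an arbitrary real number. The skew symmetry of the triple product shows that $H$ and the Casimir functions

$$K_2=\hat h\cdot\hat h+k\,\widehat H\cdot\widehat H,\qquad K_3=\hat h\cdot\widehat H$$

are constant along the solutions of (i).

Assume now that $c_1=c_2=2c_3$ and $a_3=0$. We take $\hat a\neq0$, since $\hat a=0$ is Euler's case. Rescaling time makes $c_3=1$, and a rotation about the third axis makes $\hat a=(\alpha,0,0)$ with $\alpha>0$. Dividing $\widehat H$ and $\hat h$ by $\alpha$ and multiplying $t$ by $\alpha$ then makes $\alpha=1$. None of these steps changes $k$. The system becomes

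$$\begin{aligned}
\dot H_1&=\tfrac12H_2H_3, & \dot h_1&=h_2H_3-\tfrac12h_3H_2,\\
\dot H_2&=h_3-\tfrac12H_1H_3,\qquad & \dot h_2&=\tfrac12h_3H_1-h_1H_3+kH_3,\\
\dot H_3&=-h_2, & \dot h_3&=\tfrac12(h_1H_2-h_2H_1)-kH_2 .
\end{aligned}\tag{1}$$

Put

$$z=\tfrac12(H_1+iH_2),\qquad w=h_1+ih_2,\qquad q=z^2-w+k,\qquad \rho=z\bar z .$$

THEOREM 1. *The function $K_4^2=q\bar q$ is an integral of motion, and $H,K_2,K_3,K_4^2$ are functionally independent.*

*Proof.* By (1), $2\dot z=-i(H_3z-h_3)$ and $\dot w=i(h_3z-H_3w+kH_3)$. Hence $\dot q=-iH_3q$, and $q\bar q$ is constant. At a point with $\widehat H=0$ and $h_2h_3\ne0$, the Jacobian matrix of $(H,K_4^2,K_2,K_3)$ with respect to $(h_1,h_2,h_3,H_3)$ is triangular with diagonal $1,2h_2,2h_3,h_3$. ∎

*Remark.* Since $K_2$ and $K_3$ are Casimir functions, the four integrals are in involution. Complete integrability on $T^*G$ follows in the usual way, by adding the two right-invariant momenta that agree with $H_1$ and $h_1$ over the identity of $G$. These commute with each other and with all left-invariant functions. Over the identity, their differentials in the directions of $G$ are independent wherever $\widehat H\times\hat a$ and $\hat h\times\hat a$ are independent. The differentials of the other four integrals vanish in those directions, so the six integrals are independent.

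## 2. The Kowalewski case: The conservation laws in matrix form

Let $K=K_2-2kH+k^2-K_4^2$. For a parameter $s$, define

$$C=\begin{pmatrix}s^2+K&K_3\\K_3&2(H-s)\end{pmatrix},\qquad b=\begin{pmatrix}\rho+s\\H_1\end{pmatrix},\qquad \ell=\begin{pmatrix}h_3\\H_3\end{pmatrix},$$

$$W=\begin{pmatrix}z&1\\\bar z&1\end{pmatrix},\qquad S=\begin{pmatrix}\bar q&s-k\\s-k&q\end{pmatrix}.$$

THEOREM 2. *Along each solution of* (1), *and for each fixed $s$,*

$$C-bb^T-\ell\ell^T=-W^TSW,\qquad \dot C=0,\qquad \dot b=\tfrac12H_2\,\ell. \tag{2}$$

*Proof.* The entries of $C$ are integrals of motion. The first two equations of (1) give $\dot H_1=\frac12H_2H_3$ and $\dot\rho=\frac12H_2h_3$, which is the formula for $\dot b$.

Since $z+\bar z=H_1$,

$$W^TSW=\begin{pmatrix}\bar qz^2+q\bar z^2+2(s-k)\rho&\bar qz+q\bar z+(s-k)H_1\\ \bar qz+q\bar z+(s-k)H_1&q+\bar q+2(s-k)\end{pmatrix}.$$

The terms containing $s$ therefore cancel from the matrix identity, and what remains is

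$$\begin{aligned}
2H&=H_1^2+H_3^2+2k-q-\bar q,\\
K_3&=(\rho+k)H_1+h_3H_3-\bar qz-q\bar z,\\
K+K_4^2&=\rho^2+2k\rho+h_3^2-\bar qz^2-q\bar z^2+q\bar q .
\end{aligned}$$

These follow on substituting $w=z^2+k-q$ in the definitions of the integrals:

$$2H=2\rho+H_3^2+w+\bar w,\qquad K_3=z\bar w+\bar zw+h_3H_3,$$

$$K_2-2kH+k^2=|w-k|^2+2k\rho+h_3^2.\qquad ∎$$

## 3. The integration procedure

We write $C^*$ for the adjugate of $C$, so that $CC^*=(\det C)I$.

LEMMA 1. *For any symmetric matrix $C$ and any vectors $b,\ell$,*

$$\det(C-bb^T)=\det C-b^TC^*b, \tag{3}$$

$$\det C\cdot\det(C-bb^T-\ell\ell^T)=\det(C-bb^T)\det(C-\ell\ell^T)-(b^TC^*\ell)^2. \tag{4}$$

*Proof.* By continuity we may assume that $C$ is invertible. The rule $\det(I-XY)=\det(I-YX)$ gives

$$\det(C-VV^T)=\det C\cdot\det(I-V^TC^{-1}V).$$

For $V=b$ this is (3). For the matrix $V$ with columns $b$ and $\ell$, the last determinant is

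$$(1-b^TC^{-1}b)(1-\ell^TC^{-1}\ell)-(b^TC^{-1}\ell)^2,$$

and multiplication by $\det C$ gives (4). ∎

Return to the matrices of Section 2, and put

$$U(s)=\det C\cdot\det S=\big(2(H-s)(s^2+K)-K_3^2\big)\big(K_4^2-(s-k)^2\big).$$

This is a polynomial of degree five whose coefficients are integrals of motion. The polynomial

$$F(s)=\det(C-bb^T)=(K-\rho^2-2\rho s)(2H-H_1^2-2s)-\big(K_3-(\rho+s)H_1\big)^2$$

has leading term $(4\rho-H_1^2)s^2=H_2^2s^2$. Where $H_2\neq0$ we define $s_1,s_2$ by

$$F(s)=H_2^2\,(s-s_1)(s-s_2). \tag{5}$$

THEOREM 3. *Along each solution of* (1), *wherever $H_2\ne0$ and $s_1\ne s_2$,*

$$(s_1-s_2)^2\,\dot s_i^{\,2}=U(s_i),\qquad i=1,2. \tag{6}$$

*Proof.* Since $\det W=iH_2$, the determinant of (2) reads

$$\det(C-bb^T-\ell\ell^T)=-H_2^2\det S.$$

Insert this in (4) and set $s=s_1$, where $\det(C-bb^T)$ vanishes. We obtain

$$(b^TC^*\ell)^2=H_2^2\,U(s_1)\qquad\text{at } s=s_1.$$

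Next differentiate $F$ in $t$ with $s$ fixed. By (3) and (2), the derivative is $-2b^TC^*\dot b=-H_2\,b^TC^*\ell$. By (5), its value at $s=s_1$ is $-H_2^2(s_1-s_2)\dot s_1$. Hence

$$b^TC^*\ell=H_2\,(s_1-s_2)\,\dot s_1\qquad\text{at } s=s_1.$$

The last two displays give (6) for $i=1$, and the case $i=2$ is symmetric. ∎

Put $\eta_1=(s_1-s_2)\dot s_1$ and $\eta_2=(s_2-s_1)\dot s_2$. By (6), the points $(s_i,\eta_i)$ move on the fixed curve $\eta^2=U(s)$. Where $\eta_1\eta_2\ne0$, the definition of the $\eta_i$ gives

$$\frac{ds_1}{\eta_1}+\frac{ds_2}{\eta_2}=0,\qquad \frac{s_1\,ds_1}{\eta_1}+\frac{s_2\,ds_2}{\eta_2}=dt. \tag{7}$$

These are Kowalewski's equations. When $U$ has simple roots the curve has genus two, and (7) says that the motion is linear on its Jacobian. This completes the proof of the main theorem.

## 4. Kowalewski's variables and the recovery of the solution

We first check that (6) is the equation reached in [5]. Let

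$$R(x,y)=K-K_3(x+y)+H(x^2+y^2)-x^2y^2,\qquad P(x)=R(x,x).$$

For $x,y\in\{z,\bar z\}$ we have $(1,-x)\,b=s-x^2$, and so

$$(1,-x)\,(C-bb^T)\,(1,-y)^T=R(x,y)+(s-H)(x-y)^2 .$$

The determinant of these four entries is

$$(z-\bar z)^2F(s)=P(z)P(\bar z)-\big(R(z,\bar z)+(s-H)(z-\bar z)^2\big)^2. \tag{8}$$

Set $\xi=\frac H6-\frac s2$. By (8), the roots of $F$ correspond to

$$\xi_{1,2}=\frac{R(z,\bar z)\mp\sqrt{P(z)P(\bar z)}}{2(z-\bar z)^2}-\frac H3,$$

which are the variables of [5, §4] and, for $k=0$, of [10]. The same substitution gives

$$\det C=4(4\xi^3-g_2\xi-g_3),\qquad \det S=-4(\xi-k_1)(\xi-k_2),$$

where

$$g_2=\frac{H^2}3-K,\qquad g_3=\frac{K_3^2}4-\frac{HK}3-\frac{H^3}{27},\qquad k_{1,2}=\frac H6-\frac k2\pm\frac{K_4}2 .$$

Here $g_2$ and $g_3$ are the invariants of the quartic $P$. Thus (6) becomes

$$(\xi_1-\xi_2)^2\,\dot\xi_i^{\,2}=-(4\xi_i^3-g_2\xi_i-g_3)(\xi_i-k_1)(\xi_i-k_2).$$

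This is the final equation of [5, §4], with two misprints corrected. The constant $\widetilde K_2$ of that paper should equal our $K$, and its $k_1,k_2$ are printed with the opposite signs.

*Remark.* By (8), the roots $s_1,s_2$ are real, and they coincide only when $P(z)=0$. Solutions are analytic, so Theorem 3 applies at all but isolated times unless $H_2\equiv0$ or $P(z)\equiv0$. In both exceptional cases $z$ is constant, and hence $h_3=zH_3$. If $H_2\ne0$, this forces $h_3=H_3=0$ and the solution is an equilibrium. If $H_2=0$, then (1) reduces to

$$\ddot H_3=\big(H-k-\tfrac12H_1^2\big)H_3-\tfrac12H_3^3,$$

which is solved by elliptic functions.

No further integration is needed to pass from $s_1,s_2$ back to the solution. We show this when the cubic curve used in [5] is nonsingular. The argument is a form of Kötter's [9].

THEOREM 4. *Suppose that the cubic $\det C$ has distinct roots $m_1,m_2,m_3$, and that $H_2\neq0$. Then $\rho/H_2$, $H_1/H_2$ and $1/H_2$ are linear combinations, with constant coefficients, of the three radicals $\sqrt{(m_j-s_1)(m_j-s_2)}$. The remaining variables are rational functions of these three quantities and their time derivatives.*

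*Proof.* Since $m_j$ is a simple root, $C(m_j)$ has rank one. Hence $C^*(m_j)=-v_jv_j^T$ for a nonzero complex vector $v_j=(\alpha_j,\beta_j)^T$ with $C(m_j)v_j=0$. By (3), $F(m_j)=(v_j^Tb)^2$. By (5), with a suitable sign of the radical,

$$\frac{\alpha_j\rho+\beta_jH_1+m_j\alpha_j}{H_2}=\sqrt{(m_j-s_1)(m_j-s_2)},\qquad j=1,2,3. \tag{9}$$

The equation $C(m_j)v_j=0$ says that $(\alpha_j,\beta_j,m_j\alpha_j)^T$ is an eigenvector, with eigenvalue $m_j$, of

$$\begin{pmatrix}0&0&1\\ \frac12K_3&H&0\\-K&-K_3&0\end{pmatrix}.$$

These three vectors are therefore independent, and the linear system (9) can be solved. Then $\ell=2\dot b/H_2$ gives $h_3$ and $H_3$, the integral $H$ gives $h_1$, and the integral $K_3$ gives $h_2$. ∎

## 5. The ratio of coefficients and Laurent series solutions

Now assume only that $c_1=c_2$, and write $\widehat\Omega=(\mu H_1,\mu H_2,\nu H_3)$. We allow $\mu=0$ or $\nu=0$, which are the limiting cases of [5]. We set aside the classical cases $\mu=\nu$ and $a_1=a_2=0$. After a rotation we may then assume that $a_2=0$ and $a_1\ne0$.

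Consider the formal complex solutions of (i) of the form

$$\widehat H=t^{-1}(X+\cdots),\qquad \hat h=t^{-2}(Y+\cdots),\qquad Y\ne0. \tag{10}$$

The orders of the poles are a hypothesis here, as they are in [5, §5]. A general solution of this form requires five parameters, the sixth being the position of the pole.

THEOREM 5. *If $\nu=2\mu$ and $a_3=0$, there is a family of solutions* (10) *with five parameters. Otherwise these solutions depend on at most four parameters.*

The proof uses standard tools of Painlevé analysis [1], in particular Yoshida's observation that the weights of integrals are Kowalewski exponents [14]. They spare us the determinants of order six computed in [5].

*Proof.* Write (i) as $\dot x=f(x)+kf_1(x)$ with $x=(\widehat H,\hat h)$. Let $D=\mathrm{diag}(1,1,1,2,2,2)$, and put $x=t^{-D}y$ with $y=\sum_{n\ge0} y_nt^n$. Then

$$t\dot y=Dy+f(y)+kt^2f_1(y).$$

With $y_0=(X,Y)$ and $L=D+f'(y_0)$, this is equivalent to

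$$Dy_0+f(y_0)=0,\qquad (n-L)y_n=r_n\quad(n\ge1), \tag{11}$$

where $r_n$ depends only on $y_0,\dots,y_{n-1}$, and $r_1=0$.

*The eigenvalues of $L$.* The field $f$ has divergence zero, so $\operatorname{tr}L=9$. Its homogeneity gives $f'(y)Dy=(D+1)f(y)$, so $Dy_0$ is an eigenvector of $L$ with eigenvalue $-1$.

The functions $I_2=H$, $I_3=\hat h\cdot\widehat H$ and $I_4=\hat h\cdot\hat h$ are integrals of $f$ of weights $2,3,4$. Therefore

$$dI_n(y)\big(Dy+f(y)\big)=nI_n(y).$$

Evaluating and differentiating at $y_0$ gives $I_n(y_0)=0$ and $dI_n(y_0)L=n\,dI_n(y_0)$. Each $dI_n(y_0)$ is nonzero, because $\hat a\neq0$ and $Y\neq0$.

Thus $-1,2,3,4$ are eigenvalues of $L$, and the other two have sum $1$. At most four eigenvalues, counted with multiplicity, are then positive integers. By (11), the solutions with a given $y_0$ depend on at most four parameters.

*The leading terms.* Let $\Omega=(\mu X_1,\mu X_2,\nu X_3)$. The equation for $y_0$ consists of $-2Y=Y\times\Omega$ and

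$$X_1=(\mu-\nu)X_2X_3-a_3Y_2,\qquad X_2=(\nu-\mu)X_1X_3+a_3Y_1-a_1Y_3,\qquad X_3=a_1Y_2 .$$

We have $Y\cdot\Omega=0$, and $X\cdot Y=Y\cdot Y=0$ from $I_3$ and $I_4$. Since $\mu\ne\nu$, it follows that $X_3Y_3=0$. Below, $\varepsilon=\pm i$.

If $X_3=0$, then $Y_2=X_1=0$ and $Y_1=\varepsilon Y_3\neq0$. The first component of $-2Y=Y\times\Omega$ gives $\mu X_2=2\varepsilon$. Also $X_2=(\varepsilon a_3-a_1)Y_3$, and $\varepsilon a_3-a_1\ne0$ because $\hat a$ is real. So there are at most two such $y_0$.

If $X_3\ne0$, then $Y_3=0$, $Y_2=X_3/a_1$ and $Y_1=\varepsilon Y_2$. The same component gives $\nu X_3=-2\varepsilon$, and $X\cdot Y=0$ gives $X_2=-\varepsilon X_1$. The equation for $X_1$ becomes

$$(\nu-2\mu)X_1=\nu a_3Y_2 .$$

Again there are at most two such $y_0$, unless $\nu=2\mu$ and $a_3=0$. This proves the second assertion.

*The Kowalewski case.* If $\nu=2\mu$ and $a_3=0$, then

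$$X=\Big(\tau,\,-\varepsilon\tau,\,-\frac{2\varepsilon}\nu\Big),\qquad Y=\frac2{\nu a_1}\,(1,-\varepsilon,0)$$

solves the equation for $y_0$ for every $\tau$. Hence $0$ is an eigenvalue of $L$, and the spectrum is $-1,0,1,2,3,4$. Each of the stages $n=1,2,3,4$ of (11) adds one parameter to $\tau$, provided that it is solvable. For $n=1$ it is solvable because $r_1=0$.

For $n=2,3,4$, solvability means $dI_n(y_0)\,r_n=0$. Let $J$ be $H$, $K_3$, $K_2$ respectively, and let $x=t^{-D}(y_0+\dots+y_{n-1}t^{n-1})$. Since $J$ is an integral of (i) with leading part $I_n$,

$$\frac{d}{dt}J(x)=dJ(x)\big(\dot x-f(x)-kf_1(x)\big)=-\frac{dI_n(y_0)\,r_n}{t}+O(1).$$

The derivative of a Laurent polynomial has no term in $t^{-1}$. Hence $dI_n(y_0)\,r_n=0$, and the proof is complete. ∎
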